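# Nilpotency of the prolongation algebra of systems of the reaction-diffusion type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pseudopotentials of reaction-diffusion systems with any number of components, when no two eigenvalues of the diffusion matrix add up to zero. The pseudopotentials may be nonlinear and may depend on $x$, $t$ and derivatives of any order. If the system has a homogeneous steady state, they are all governed by one Lie algebra, which we prove to be nilpotent. They therefore reduce to finite chains of quadratures. For matrix pseudopotentials no steady state is needed. As applications, we characterize the systems with a nontrivial pseudopotential, classify the linearizable two-component models, and find all pseudopotentials of the Gierer-Meinhardt models.

## I. INTRODUCTION

Pattern formation in chemistry and biology is commonly modelled by reaction-diffusion (RD) equations [1]. In one space dimension they read

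$$u_t=Au_{xx}+R(u),\qquad u\in V=\mathbb C^N. \tag{1.1}$$

Here $A$ is a constant matrix, not necessarily diagonal, and $R$ is analytic on a connected domain. Real models are included by complexification. We assume throughout that the system is *non-degenerate*:

$$\alpha+\beta\neq0\quad\text{for all eigenvalues }\alpha,\beta\text{ of }A,\text{ including }\alpha=\beta. \tag{1.2}$$

This holds whenever the diffusion coefficients are positive. Except at the end of Appendix C, we also assume that $R$ has a zero, possibly complex, and we place it at $u=0$.

A *pseudopotential* [2] is a vector $y=(y_1,\dots,y_r)$ defined by equations

$$y_x=f,\qquad y_t=g \tag{1.3}$$

that are compatible by virtue of Eq. (1.1). We allow $f$ and $g$ to be arbitrary analytic functions of $x,t,y,u$ and finitely many $x$-derivatives of $u$. When they are linear in $y$, Eqs. (1.3) form a matrix Lax pair. A *gauge transformation* is an invertible change of $y$ depending on the same variables. All statements about pseudopotentials are local.

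Beccaria and Soliani [3] treated diagonal $A$ and matrices $f(u)$, $g(u,u_x)$. They reduced the problem to an incomplete Lie algebra and showed that complete linearization requires $R$ to be at most quadratic. They also gave a family of linearizable quadratic models, and obtained the similitude algebra $sim(2)$ for the Gierer-Meinhardt (GM) models. The structure of the general incomplete algebra was left undetermined.

Alfinito *et al.* [4] examined a two-component cubic family. They found a loop algebra in a degenerate case, and reported finite-dimensional algebras in the non-degenerate cases as an indication of non-integrability. Palese [5] derived particular RD models from incomplete algebras. Igonin and Manno [6] used gauge normal forms to define algebras governing Lax pairs of arbitrary order, and computed them for several equations, including the Landau-Lifshitz and nonlinear Schrödinger systems. We know of no earlier structure theorem for the whole class (1.1).

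Our results are arranged as follows. In Sec. II we reduce every pseudopotential to a normal form governed by one Lie algebra $\mathcal N$. In Sec. III we prove the main result: $\mathcal N$ is nilpotent, of class bounded in terms of $N$ alone, even when it is infinite-dimensional. This rules out Lax pairs of soliton type at every order. In Sec. IV we classify the linearizable two-component models, finding some outside the family of Ref. [3]. In Sec. V we show that all pseudopotentials of the GM models come from two conservation laws. Section VI contains concluding remarks, and the Appendices contain the longer proofs.

## II. PROLONGATION OF GENERAL RD SYSTEMS

The compatibility condition of Eqs. (1.3) is

$$D_tf-D_xg+[f,g]=0,\qquad [f,g]=f_yg-g_yf, \tag{2.1}$$

where the total derivatives are taken at fixed $y$. Condition (1.2) says that $A\otimes1+1\otimes A$ is invertible. Hence any vector-valued bilinear map $B$ on $V$ satisfies

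$$B(A\xi,\eta)+B(\xi,A\eta)\equiv0\quad\Longrightarrow\quad B=0. \tag{2.2}$$

### A. Elimination of the derivatives

Let $u^{(k)}$ be the $k$th $x$-derivative of $u$, and write $f_k=\partial f/\partial u^{(k)}$. Suppose that $f$ has order at most $n$. The highest derivatives in Eq. (2.1) give

$$g=f_nAu^{(n+1)}+b,$$

with $b$ of order at most $n$. The terms quadratic in $u^{(n+1)}$ give $f_{nn}(\xi,A\xi)=0$. By (2.2), $a=f_n$ is independent of $u^{(n)}$. The terms linear in $u^{(n+1)}$ then give

$$f_{n-1}A\xi-(D_xa)A\xi+[f,aA\xi]=b_n\xi, \tag{2.3}$$

where $f_{-1}=0$. Differentiating with respect to $u^{(n)}$ in the direction $\eta$, we obtain

$$\Omega(A\xi,\eta)=b_{nn}(\xi,\eta),\qquad \Omega(\xi,\eta)=\nabla_\xi(a\eta)-\nabla_\eta(a\xi)+[a\eta,a\xi].$$

Here $\nabla$ differentiates with respect to $u^{(n-1)}$, and is zero if $n=0$. Since $b_{nn}$ is symmetric and $\Omega$ is skew, (2.2) yields $\Omega=0$.

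For $n\ge1$, this is the Frobenius condition for the system $\nabla_\xi y=a\xi$. Taking the initial value of its solution as the new pseudopotential lowers the order of $f$ by one. Repeating the step, we reach $f=Hu+K$, where $H$ and $K$ depend only on $x,t,y$, and $[H\xi,H\eta]=0$.

We remove $K$ by the gauge transformation that solves $y_x=K$. Equation (2.3) now gives $b=-H_xAu+\gamma(x,t,y)$, and Eq. (2.1) becomes

$$H_tu+H_{xx}Au+HR(u)-\gamma_x+[Hu,\gamma-H_xAu]=0. \tag{2.4}$$

By analytic continuation this holds on the whole domain of $R$. At $u=0$ it gives $\gamma_x=0$, so $\gamma$ is removed by solving $y_t=\gamma$.

### B. The algebra

Let $Lu$ and $Q(u)$ be the linear and quadratic parts of $R$. Let $W\subset V$ be the span of its Taylor coefficients of degree at least three. By (2.2), there is a unique commutative bilinear product $\circ$ on $V$ with

$$u\circ Au=Q(u).$$

The map $(\xi,\eta)\mapsto[H\xi,H_x\eta]$ is symmetric, as one sees by differentiating $[H\xi,H\eta]=0$. Separating the powers of $u$ in Eq. (2.4), and using (2.2) once more, we obtain the following.

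**Result 1.** *Every pseudopotential is gauge equivalent to one of the form*

$$y_x=Hu,\qquad y_t=HAu_x-H_xAu, \tag{2.5}$$

*where*

$$H_t+H_{xx}A+HL=0,\quad [H\xi,H\eta]=0,\quad [H\xi,H_x\eta]=H(\xi\circ\eta),\quad HW=0. \tag{2.6}$$

*Conversely, every solution of (2.6) defines a pseudopotential.*

If $f$ and $g$ are linear in $y$, so are all the gauge transformations used above.

Let $\mathcal N$ be the Lie algebra with generators $\partial^i\tau^jh\xi$, linear in $\xi\in V$, on which $\partial$ and $\tau$ act as commuting derivations. Its relations are

$$\tau h\xi+\partial^2hA\xi+hL\xi=0,\quad [h\xi,h\eta]=0,\quad [h\xi,\partial h\eta]=h(\xi\circ\eta),\quad hW=0, \tag{2.7}$$

together with all their derivatives. The $x$- and $t$-derivatives of $H$ at any point realize $\mathcal N$ by vector fields in $y$.

The incomplete algebra $\mathcal L$ of Ref. [3] is generated by $h\xi$, $K$ and $D$, subject to

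$$[h\xi,h\eta]=0,\qquad hR(u)+[hu+K,[K,hAu]+D]=0.$$

The constant term is $[K,D]=0$. With $\partial=-\operatorname{ad}K$ and $\tau=-\operatorname{ad}D$, the remaining relations are exactly (2.7). Hence

$$\mathcal L=\mathcal N\rtimes(\mathbb CK\oplus\mathbb CD). \tag{2.8}$$

## III. NILPOTENCY OF THE PROLONGATION ALGEBRA

We write $\mathcal N^1=\mathcal N$ and $\mathcal N^{j+1}=[\mathcal N,\mathcal N^j]$. A subspace is *stable* if it is invariant under $S=\mathbb C[\partial,\tau]$.

### A. The filtration and the dispersion curve

Make $E=\mathbb C[s]\otimes V$ an $S$-module by setting $\partial=s$ and $\tau=-(As^2+L)$. The map $s^j\xi\mapsto\partial^jh\xi$ from $E$ to $\mathcal N$ is $S$-linear. Let $F_m$ be the image of the polynomials of degree at most $m$, with $F_{-1}=0$.

On $E\otimes E=\mathbb C[p,q]\otimes V\otimes V$, let $\partial$ and $\tau$ act by the Leibniz rule. Then $\partial=p+q$ and

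$$-\tau=(A_1+A_2)q^2-2A_1\partial q+A_1\partial^2+L_1+L_2,$$

where the subscripts indicate the tensor factor. Since $A_1+A_2$ is invertible, this identity can be solved for $q^2$. Induction on the degree in $q$ shows that every element of degree at most $d$ is a sum of terms

$$\partial^i\tau^j(q^e\zeta),\qquad \zeta\in V\otimes V,\quad e\in\{0,1\},\quad i+2j+e\le d. \tag{3.1}$$

Thus $E\otimes E$ has $2N^2$ generators over $S$. Finite generation of tensor squares plays a similar role in the work of Bryant and Groves on finitely presented Lie algebras [7].

The bracket defines an $S$-linear map $E\otimes E\to\mathcal N$. By (2.7), it kills $\zeta$ and sends $q\zeta$ into $F_0$. Therefore

$$[F_m,F_n]\subset F_{m+n-1},\qquad \mathcal N=\bigcup_mF_m,\qquad \mathcal N^2=S\,h(V\circ V). \tag{3.2}$$

The second equality holds because the union is a subalgebra containing the generators. In particular, $\mathcal N$ is a finitely generated $\mathbb C[\partial]$-module.

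By the Cayley-Hamilton theorem, $\mathcal N$ is annihilated by $\chi(\partial,\tau)$, where

$$\chi(s,\omega)=\det(\omega+As^2+L).$$

The curve $\Gamma=\{\chi=0\}\subset\mathbb C^2$ has two properties that we shall need.

**(a)** *$\Gamma$ contains no line, so it meets each line in at most $2N$ points.* Indeed, $\chi$ is monic in $\omega$, and along a non-vertical line its leading term is $s^{2N}\det A$.

**(b)** *Each $P\in\mathbb C^2$ has at most $2N^2$ decompositions $P=P_1+P_2$ with $P_1,P_2\in\Gamma$.* Indeed, each point of $\Gamma$ is the joint eigenvalue of $(\partial,\tau)$ on some functional on $E$. Different decompositions give independent functionals on $E\otimes E$ with eigenvalue $P$. Such a functional is determined by its values on the $2N^2$ generators.

### B. Proof of nilpotency

A *section* is a quotient $M=I/J$ of stable ideals $J\subset I\subset\mathcal N$. We denote the adjoint action on it by $\rho$, so that $\rho(\partial a)=[\partial,\rho(a)]$, and likewise for $\tau$. Filter $M$ by the images of $I\cap F_m$. By (3.2), $\rho(F_0)$ lowers this filtration and $\rho(F_1)$ preserves it.

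**Step 1.** *$\mathcal N$ acts nilpotently on every finite-dimensional section.*

The form $\operatorname{tr}\rho(a)\rho(b)$ is invariant under $\partial$ and $\tau$. It vanishes on $F_0\times F_1$, because the product lowers the filtration. By (3.1), it vanishes identically.

Cartan's criterion shows that $\rho(\mathcal N)$ is solvable, and hence so is $\rho(\mathcal N)+\mathbb C\partial+\mathbb C\tau$. By Lie's theorem, the latter is triangular in some basis. Now $\mathcal N=F_0+\partial\mathcal N$. The elements of $\rho(F_0)$ are nilpotent and those of $\rho(\partial\mathcal N)$ are commutators, so all have zero diagonal.

**Step 2.** *$\mathcal N$ acts nilpotently on every section for which $\rho(\mathcal N)$ is finite-dimensional.*

This is proved in Appendix A.

**Step 3.** *There is a stable ideal $\mathcal M$ of finite codimension such that some term $\mathcal M^c$ of its lower central series is finite-dimensional.*

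This is proved in Appendix B.

Now consider the chain

$$\mathcal N\supset\mathcal M\supset\mathcal M^2\supset\dots\supset\mathcal M^c\supset0.$$

Its first and last factors are finite-dimensional. On the other factors, $\mathcal N$ acts through $\mathcal N/\mathcal M$. By Steps 1 and 2, the action on each factor is nilpotent, so $\mathcal N$ is nilpotent. Appendix C shows that the class is uniformly bounded. We have therefore proved the following.

**Result 2.** *For every non-degenerate system (1.1) with a steady state, $\mathcal N$ is nilpotent. Its class is at most a number $c(N)$ depending only on $N$. In particular, $\mathcal L$ is solvable.*

Some hypothesis like (1.2) is necessary. The system of Ref. [4] has $A=\operatorname{diag}(1,-1)$, and its prolongation algebra maps onto $sl(2)$. For $u_t=0$, any $f(u,y)$ with $g=0$ defines a pseudopotential.

### C. Consequences for the pseudopotentials

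By Taylor expansion, the vector fields $H(x,t)\xi$ and their $x$-derivatives generate a nilpotent Lie algebra. If it is nonzero, choose a nonzero central field and straighten it to $\partial/\partial y_r$ near a point where it does not vanish. All the fields are then independent of $y_r$, and they project to a nilpotent algebra in $y_1,\dots,y_{r-1}$. Induction gives the following.

**Result 3.** *Near a generic point, every pseudopotential is gauge equivalent to one in which $y_{ix}$ and $y_{it}$ depend on $y$ only through $y_1,\dots,y_{i-1}$. It is thus obtained by successive quadratures. Every matrix Lax pair is equivalent, by a matrix gauge transformation, to one with values in a nilpotent Lie algebra.*

The last assertion remains true when $R$ has no zero (Appendix C). It holds for each value of any spectral parameter. The interpretation of solvable Lax pairs as chains of conservation laws is discussed by Marvan [8].

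Let $W'=W+V\circ V$, which is the span of the values of $R(u)-Lu$. From (2.7),

$$\mathcal N/\mathcal N^2=E/SW'. \tag{3.3}$$

By nilpotency, $\mathcal N\ne0$ exactly when this module is nonzero, that is, when it has a one-dimensional quotient. Such a quotient is given by a point $(s,\omega)$ and a covector $\mu\ne0$ with $\mu W'=0$ and $\mu(\omega+As^2+L)=0$. It yields a conservation law with density $e^{sx+\omega t}\mu u$, which is not a total $x$-derivative.

Consequently, *Eq. (1.1) has a pseudopotential that is not gauge equivalent to $f=g=0$ if and only if*

$$\mu R(u)\equiv-\omega\,\mu u-s^2\mu Au \tag{3.4}$$

*for some $\mu\neq0$, $s$ and $\omega$.*

## IV. LINEARIZABLE QUADRATIC MODELS

The compatibility condition of (2.5) is $H(u_t-Au_{xx}-R)=0$. As in Ref. [3], we call the system *completely linearizable* if this condition can be made equivalent to Eq. (1.1), that is, if $H$ can be chosen injective. This requires $h$ to be injective.

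By (2.7), $\ker h$ is an ideal of $(V,\circ)$ containing $W$. Moreover, $h$ sends products of $j$ factors into $\mathcal N^j$, so $V/\ker h$ is a nilpotent algebra. Hence, for every $N$, *complete linearizability requires that $R$ be at most quadratic and that $(V,\circ)$ be nilpotent.* In particular, no nonlinear scalar equation is completely linearizable.

Now let $N=2$, with $R$ nonlinear. If $h$ is not injective, then $V/\ker h$ has dimension at most one, so its product is zero. By (3.2), $\mathcal N$ is then abelian.

If $h$ is injective, $(V,\circ)$ is a two-dimensional nilpotent algebra with nonzero product. It has a basis in which $e_1\circ e_1=e_2$ and $V\circ e_2=0$. Writing $u=Xe_1+Ze_2$, we obtain

$$\begin{aligned}
X_t&=(a_{11}X+a_{12}Z)_{xx}+l_{11}X+l_{12}Z,\\
Z_t&=(a_{21}X+a_{22}Z)_{xx}+l_{21}X+l_{22}Z+X(a_{11}X+a_{12}Z).
\end{aligned} \tag{4.1}$$

Put $h_i=he_i$ and $m_{ij}=a_{ij}\partial^2+l_{ij}$. The relations (2.7) include

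$$(\tau+m_{11})h_1+m_{21}h_2=0,\quad m_{12}h_1+(\tau+m_{22})h_2=0,\quad [h_1,\partial h_1]=h_2. \tag{4.2}$$

Since $\mathcal N^2=Sh_2$ and $\mathcal N$ is nilpotent, $h_2\neq0$ implies $h_2\notin\mathcal N^3$. There are three cases.

### A. Case I: $a_{12}\neq0$

Define

$$\kappa=-l_{12}/a_{12},\qquad \nu=l_{11}+\kappa a_{11}. \tag{4.3}$$

Modulo $\mathcal N^2$, Eqs. (4.2) give $\partial^2h_1=\kappa h_1$ and $\tau h_1=-\nu h_1$. Differentiating the bracket in (4.2), we find that, modulo $\mathcal N^3$,

$$\partial h_2=0,\qquad \tau h_2=-2\nu h_2. \tag{4.4}$$

Still modulo $\mathcal N^3$, Eqs. (4.2) now become

$$\partial^2h_1=\kappa h_1+c_1h_2,\qquad \tau h_1=-\nu h_1+c_2h_2, \tag{4.5}$$

with $c_1=(2\nu-l_{22})/a_{12}$ and $c_2=-l_{21}-a_{11}c_1$. The identity $\tau\partial^2h_1=\partial^2\tau h_1$ forces

$$0=\kappa c_2-\nu c_1=-\det(L-2\nu)/a_{12}.$$

Conversely, suppose that this determinant vanishes. Take the Heisenberg algebra with basis $h_1,\partial h_1,h_2$ and bracket $[h_1,\partial h_1]=h_2$. Equations (4.4) and (4.5), with $\tau\partial h_1=-\nu\partial h_1$, define commuting derivations of it that satisfy (2.7). In a faithful matrix representation, $H=e^{x\partial+t\tau}h$ is an injective solution of (2.6).

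### B. Case II: $a_{12}=0$, $l_{12}\neq0$

Equations (4.2) give $h_1\in Sh_2$. Thus $\mathcal N=\mathcal N^2$, and so $\mathcal N=0$.

### C. Case III: $a_{12}=l_{12}=0$

Here $a_{11}\ne0$. Choose solutions $\varphi_1(x),\varphi_2(x)$ of $a_{11}\varphi''=(l_{22}/2-l_{11})\varphi$ with Wronskian $1$. Choose also a solution of $\dot\psi+l_{11}\psi=-l_{21}e^{-l_{22}t}$. With Heisenberg matrices $[T_1,T_2]=T_3$, an injective solution of (2.6) is

$$He_1=e^{-l_{22}t/2}(\varphi_1T_1+\varphi_2T_2)+\psi(t)T_3,\qquad He_2=e^{-l_{22}t}T_3.$$

The three cases give the classification.

**Result 4.** *A nonlinear, non-degenerate two-component system with a steady state is completely linearizable if and only if it is affinely equivalent to (4.1) with either*

$$a_{12}\neq0,\quad\det(L-2\nu)=0,\qquad\text{or}\qquad a_{12}=l_{12}=0.$$

*For all other nonlinear systems of this class, $\mathcal N$ is abelian.*

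### D. Two examples

Put $Y=\alpha u-\beta w$, with $\alpha\neq\beta$ positive. The system

$$u_t=\alpha u_{xx}-2u+(u-w)Y,\qquad w_t=\beta w_{xx}-u-w+(u-w)Y$$

belongs to Case I, with $\nu=-1$. Differentiation shows that it is equivalent to the compatibility of

$$\begin{aligned}
y_{1x}&=e^t(u-w),& y_{1t}&=e^tY_x,\\
y_{2x}&=e^{2t}u+\tfrac12y_1^2,& y_{2t}&=\alpha e^{2t}u_x+e^ty_1Y.
\end{aligned}$$

It has a single steady state. The nonlinear models of Ref. [3] have $R=(\lambda\mu^Tu+\gamma)(\mu^TAu+1)$ and hence a line of steady states, so this system is not equivalent to any of them.

The second example shows that $c(N)\ge N$. Consider

$$u_{kt}=\frac1k u_{kxx}+\frac k2\sum_{i+j=k}u_iu_j,\qquad k=1,\dots,N,$$

for which $e_i\circ e_j=ij\,e_{i+j}$, with $e_k=0$ for $k>N$. This is a mode truncation of the dispersionless KP equation, and we borrow its Poisson-bracket Lax structure [9].

Give the span of the functions $z^je^{k\theta}$, $j\ge0$, $k\ge1$, the bracket $\{a,b\}=a_\theta b_z-a_zb_\theta$. Factor out the ideal spanned by those with $j+k>N$. Then

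$$he_k=e^{k\theta},\qquad \partial=z\partial_\theta,\qquad \tau=-z^2\partial_\theta$$

satisfy (2.7) in a finite-dimensional algebra, with $h$ injective. The system is therefore completely linearizable, and $0\neq he_N\in\mathcal N^N$.

## V. THE GIERER-MEINHARDT MODELS

The models considered in Ref. [3] are

$$u_t=\alpha u_{xx}+\epsilon(u^nw-u),\qquad w_t=\beta w_{xx}+\lambda(1-u^nw),$$

with $n=2$ (cubic) or $n=1$ (quadratic), and $\epsilon\lambda\ne0$. We assume (1.2). The steady state is $(1,1)$, and $W'$ is spanned by $(\epsilon,-\lambda)$. Put

$$X=\lambda(u-1)+\epsilon(w-1),\qquad Y=\alpha\lambda(u-1)+\beta\epsilon(w-1).$$

Neither model has the form (4.1). The first is cubic, and in the second the quadratic part is not divisible by $X$. Hence $\mathcal N$ is abelian and is given by (3.3).

Both models imply $X_t=Y_{xx}-\epsilon\lambda(u-1)$. For $\alpha=\beta$, condition (3.4) fails and $\mathcal N=0$. For $\alpha\ne\beta$ we have

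$$X_t=Y_{xx}-\kappa Y+\nu X,\qquad \kappa=\frac{\epsilon}{\alpha-\beta},\qquad\nu=\beta\kappa,$$

and $\mathcal N=S/(\partial^2-\kappa,\tau+\nu)$ has dimension two. By (2.8), $\mathcal L$ is the complexified $sim(2)$, with $\mathcal N$ as its translation ideal.

By Result 1, every pseudopotential, of any order, is a function of constants and of the two potentials

$$y^\pm_x=\phi_\pm X,\qquad y^\pm_t=\phi_\pm Y_x-\phi_{\pm x}Y,\qquad \phi_\pm=e^{\pm\sqrt\kappa\,x-\nu t},$$

up to a gauge transformation. The rotation and dilation in $sim(2)$ only record the dependence of $\phi_\pm$ on $x$ and $t$.

This also accounts for the critical speed of Ref. [3]. The multipliers $\phi_\pm$ travel with speeds

$$\pm\nu/\sqrt\kappa=\pm\beta\sqrt{\epsilon/(\alpha-\beta)}.$$

At these speeds, one conservation law becomes a first integral of the travelling wave equations.

## VI. CONCLUSIONS

For non-degenerate RD systems with a steady state, the prolongation method produces only nilpotent structures, whatever the number of species, the kinetics or the order of the pseudopotential. Nontrivial pseudopotentials exist exactly under the linear condition (3.4), and they are chains of quadratures. For two species, the algebra is nonabelian only for the models of Result 4.

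Three questions remain open. The bound $c(N)$ is not explicit. For $N\ge3$ we have necessary conditions and examples of complete linearizability, but no full list. For systems without any steady state, even a complex one, we have treated only matrix pseudopotentials.

## APPENDIX A: PROOF OF STEP 2

Suppose that $\rho(\mathcal N)$ is finite-dimensional and does not act nilpotently on $M$. A *submodule* will mean a subspace invariant under $\mathcal N$, $\partial$ and $\tau$.

**1. A minimal counterexample.** Among the subquotients of $M$ with non-nilpotent action, choose one of least rank over $\mathbb C[\partial]$. This rank is positive by Step 1. By the Noetherian property, we may pass to a quotient on which the action is still non-nilpotent, but is nilpotent on every proper quotient. Call it $M$ again.

Every nonzero submodule then carries a non-nilpotent action, so it has full rank. Thus $M$ is infinite-dimensional and all its nonzero submodules have finite codimension.

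Put $\mathfrak q=\rho(\mathcal N)$ and $\mathfrak l=\mathfrak q+\mathbb C\partial+\mathbb C\tau\subset\operatorname{End}M$. By Step 1, applied to $\mathcal N/\ker\rho$, the algebra $\mathfrak q$ is nilpotent. Hence $\mathfrak l$ is solvable.

Let $\mathcal U$ be the associative algebra generated by $\mathfrak l$ and $1$. It is a quotient of the enveloping algebra of $\mathfrak l$, so it is Noetherian. It is also prime. Indeed, suppose that $I_1I_2=0$ for nonzero ideals $I_1,I_2$. Every element of $I_1$ kills $I_2M$ and so has finite-dimensional image. Since $I_1$ is finitely generated as a right ideal, $I_1M$ is a nonzero finite-dimensional submodule, which is impossible.

Every prime quotient of the enveloping algebra of a finite-dimensional solvable complex Lie algebra has no zero divisors (Ref. [10], Theorem 3.7.2). Therefore $\mathcal U$ has none.

**2. $\mathfrak l$ acts nilpotently on $\mathfrak q$.** Let $z\in\mathfrak q$ be a joint eigenvector of $\operatorname{ad}\partial$ and $\operatorname{ad}\tau$, with eigenvalue $P_0$. For all $k\ge0$,

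$$0=\chi(\partial,\tau)z^k=z^k\chi\big((\partial,\tau)+kP_0\big).$$

Cancel $z^k$ and apply a character of the subalgebra generated by $\partial,\tau$. We obtain a point $P$ with $P+kP_0\in\Gamma$ for all $k$. Property (a) forces $P_0=0$, and the assertion follows from Lie's theorem.

**3. A commutation property.** For $b\in\mathfrak q$, write $b'=[\partial,b]$ and $\dot b=[\tau,b]$. We claim:

$$\text{if } b'\text{ and }\dot b\text{ commute with }\partial,\ \tau\text{ and }b,\text{ then } b'=\dot b=0. \tag{A1}$$

By the Jacobi identity, $b'$ and $\dot b$ commute. So $\partial,\tau,b',\dot b$ generate a commutative domain $\mathcal C$. It lies in $\operatorname{End}_{\mathbb C[\partial]}M$, so it is finite over $\mathbb C[\partial]$ and has transcendence degree one.

The map $\delta=[\,\cdot\,,b]$ is a derivation of $\mathcal C$. If $\delta\ne0$, its kernel is $\mathbb C$. Then $b'$ and $\dot b$ are scalars, not both zero, and $\dot b\,\partial-b'\tau$ is a scalar too. This linear relation, together with $\chi(\partial,\tau)=0$ and property (a), makes $\partial$ algebraic over $\mathbb C$. That contradicts the positive rank of $M$, and proves (A1).

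**4. The contradiction.** Let $B$ be maximal among the abelian ideals of $\mathfrak l$ contained in $\mathfrak q$. By part 2, $B$ is its own centralizer in $\mathfrak q$. Otherwise it could be enlarged by an element of that centralizer which is fixed modulo $B$, in the sense that its brackets with $\mathfrak l$ lie in $B$.

The operators $\operatorname{ad}\partial$ and $\operatorname{ad}\tau$ are commuting and nilpotent on $B$. If they were not both zero, there would be $b\in B$ with $b',\dot b$ not both zero but killed by both operators. This contradicts (A1). Hence $\partial$ and $\tau$ centralize $B$. The centralizer of $B$ in $\mathfrak l$ is an ideal, so

$$[\partial,\mathfrak q]+[\tau,\mathfrak q]\subset B,\qquad [\partial,[\partial,\mathfrak q]]=0.$$

Let $\mathfrak a=\rho(F_0)$. Its elements are locally nilpotent on $M$. One that commutes with $\partial$ is nilpotent, because $M$ is finitely generated over $\mathbb C[\partial]$, and is therefore zero. In particular $\mathfrak a\cap B=0$.

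For $a\in\mathfrak a$, Eqs. (2.7) now place both $\dot a$ and $[a,a']$ in $\mathfrak a\cap B$, so both vanish. By (A1), $a'=0$, and hence $a=0$. Thus $\mathfrak a=0$ and $\mathfrak q=0$, a contradiction.

## APPENDIX B: PROOF OF STEP 3

**1. Decomposition along $\Gamma$.** For a nonzero polynomial $\phi$, the $S$-module $\mathcal N_\phi=\mathcal N/\phi(\partial)\mathcal N$ is finite-dimensional. By (3.1), so is the quotient of $E\otimes E$ by $\phi(\partial)$ and $\chi(\partial,\tau)$. Multiplication by $p$ acts on this quotient and is annihilated by some polynomial $\psi\ne0$. By skew-symmetry, the bracket therefore induces an $S$-linear map

$$\mathcal N_\psi\otimes\mathcal N_\psi\longrightarrow\mathcal N_\phi. \tag{B1}$$

Consequently $\varprojlim\mathcal N_\phi$ is a Lie algebra. Splitting each $\mathcal N_\phi$ into joint generalized eigenspaces of $(\partial,\tau)$ gives

$$\varprojlim\mathcal N_\phi=\prod_{P\in\Gamma}G_P,\qquad [G_{P_1},G_{P_2}]\subset G_{P_1+P_2},$$

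with $G_P=0$ for $P\notin\Gamma$. The components of a bracket are $[a,b]_P=\sum_{P_1+P_2=P}[a_{P_1},b_{P_2}]$, and this sum is finite by property (b). Put $G=\bigoplus_PG_P$.

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field containing the entries of $A$ and $L$. Call a point *special* if its coordinates lie in $\Bbbk$, and *generic* otherwise.

If $P_1,P_2\in\Gamma$ have a special sum, then by (b) they belong to a finite algebraic set defined over $\Bbbk$. Both are therefore special. So the special components of $G$ form a subalgebra, and the generic components form an ideal.

**2. Reduction to finitely many components.** We adapt a permutation argument from Khukhro's work on graded Lie rings [11]. Fix a generic $P\in\Gamma$. Let $\Delta$ be the set of points $P'$ such that the ideal of $G$ generated by $G_{P'}$ has a nonzero $P$-component. We claim that $\Delta$ is finite.

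For $P'\in\Delta$, choose a shortest nonzero expression

$$[b_n,[\dots,[b_1,a]\dots]]\in G_P,\qquad a\in G_{P'},\quad b_i\in G_{P_i}.$$

Interchanging adjacent $b_i$ changes it by a shorter expression of the same kind, which vanishes. Their order is thus irrelevant.

Moving $b_i$ to the outermost place shows that $P_i$ and $P-P_i$ lie in $\Gamma$. By (b), there are finitely many possible $P_i$. If a value $P_i\ne0$ occurs $j$ times, move all these factors outermost. Then $P,P-P_i,\dots,P-jP_i$ lie in $\Gamma$, so $j<2N$ by (a). Hence $P'=P-\sum P_i$ ranges over a finite set.

Factor out of $G$ the ideal generated by all $G_{P'}$ with $P'\notin\Delta$. This ideal is graded and stable, and meets $G_P$ trivially. The quotient has finitely many components, and splits into its special and generic parts:

$$\bar G=\bar G^{\rm sp}\ltimes\bar G^{\rm gen}.$$

Taking components defines an $S$-linear Lie homomorphism $\mathcal N\to\bar G$, written $a\mapsto a^{\rm sp}+a^{\rm gen}$.

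**3. $\bar G^{\rm gen}$ is nilpotent.** Its weights are finitely many and nonzero, and they generate a free abelian group. For a suitable prime $\ell$, some homomorphism from this group to $\mathbb Z/\ell$ is nonzero on all of them. Multiplying the components by the corresponding roots of unity gives an automorphism of order $\ell$ with no nonzero fixed point. By Higman's theorem [12], a Lie ring with such an automorphism is nilpotent.

**4. The action of the special part.** Let $P_1=(s_1,\omega_1)\in\Gamma$ be special and $P_2\in\Gamma$ generic. We claim that, for some $j$,

$$[(\partial-s_1)^jG_{P_1},G_{P_2}]=0. \tag{B2}$$

Let $\mathbf X=(p,\omega')$ and $\mathbf Y=(q,\omega'')$ denote the actions of $(\partial,\tau)$ on the two arguments of the bracket. The bracket vanishes on $\mathfrak I\,(G_{P_1}\otimes G_{P_2})$, where

$$\mathfrak I=\big(\chi(\mathbf X),\chi(\mathbf Y),\chi(\mathbf X+\mathbf Y)\big).$$

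The zero set of $\mathfrak I$ is defined over $\Bbbk$, and has dimension at most one by (b). On any irreducible component through $(P_1,P_2)$, the function $p-s_1$ vanishes identically. Otherwise its zeros would form a finite set of $\Bbbk$-points, whereas $P_2$ is generic.

By the Nullstellensatz, $\vartheta\,(p-s_1)^j\in\mathfrak I$ for some $j$ and some polynomial $\vartheta$ with $\vartheta(P_1,P_2)\ne0$. In each map (B1), $\vartheta$ is invertible on the $(P_1,P_2)$-component of the domain. This proves (B2).

**5. The ideal $\mathcal M$.** Define

$$\mathcal M_P=\{a\in\mathcal N:\ [a^{\rm sp},\bar G^{\rm gen}]=0\}.$$

This is a stable ideal. By (B2), applied to the finitely many pairs of weights of $\bar G$, it contains $\psi(\partial)\mathcal N$ for some $\psi\neq0$. So it has finite codimension.

On $\mathcal M_P$, the map $a\mapsto a^{\rm gen}$ is a Lie homomorphism into a nilpotent algebra. Thus, for large $c$, every $a\in\mathcal M_P^c$ has $a_P=0$. Such an $a$ lies in $\mathfrak m_P^j\mathcal N$ for all $j$, where $\mathfrak m_P\subset S$ is the maximal ideal of $P$. By Krull's intersection theorem, $a$ is annihilated by a polynomial that does not vanish at $P$.

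Finally, choose one generic point on each irreducible component of $\Gamma$. This is possible because $\Bbbk$ is countable. Let $\mathcal M$ be the intersection of the corresponding ideals $\mathcal M_P$. For large $c$, the support of the finitely generated $S$-module $\mathcal M^c$ is a closed subset of $\Gamma$ containing no component. It is therefore finite, and $\mathcal M^c$ is finite-dimensional.

## APPENDIX C: THE UNIFORM BOUND, AND SYSTEMS WITHOUT A STEADY STATE

**1. The bound $c(N)$.** We may take $W=0$, since this only enlarges $\mathcal N$. Regard the entries of $A$, $L$ and $\circ$ as indeterminates. Let $\Lambda$ be the $\mathbb Q$-algebra generated by them and by $1/\det(A_1+A_2)$. The presentation (2.7) and the proof of (3.2) are valid over $\Lambda$ and its quotients.

Suppose that the class is unbounded. Choose an ideal $\mathfrak p\subset\Lambda$ maximal among those on whose complex zero set it is unbounded. This ideal is prime. The fraction field of $\Lambda/\mathfrak p$ embeds in $\mathbb C$, so the nilpotency already proved shows that some term $\mathcal N^c$ of the algebra over $\Lambda/\mathfrak p$ is a torsion $\Lambda/\mathfrak p$-module.

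This term is finitely generated over $(\Lambda/\mathfrak p)[\partial]$, so a single $d\neq0$ in $\Lambda/\mathfrak p$ annihilates it. The class is less than $c$ where $d\neq0$. It is bounded where $d=0$, by maximality. This is a contradiction.

**2. Matrix Lax pairs for arbitrary $R$.** Subtract from $u$ a local solution of $\dot u=R(u)$. The new reaction term depends on $t$ and vanishes at $u=0$. Result 1 holds unchanged, with $L$, $\circ$ and $W$ depending on $t$. So does (3.1), if we take analytic functions of $t$ as coefficients and set $\tau=\partial_t-(As^2+L)$.

At each point $(x,t)$, the matrices $\partial_x^jH\xi$ therefore span a Lie algebra filtered as in (3.2). This algebra contains all derivatives of $H$ at that point. By analyticity it is the span $\mathfrak q$ of all values of $H$, and so is independent of the point.

The filtration shows that $\operatorname{ad}H\xi$ is nilpotent. It also shows that the Killing form of $\mathfrak q$ vanishes on the pairs $(H\xi,H\eta)$ and $(H\xi,H_x\eta)$, identically in $x,t$. By (3.1), the Killing form is zero. Hence $\mathfrak q$ is solvable and is spanned by ad-nilpotent elements. By Lie's theorem it is nilpotent.
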